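\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}[1]{\llbracket #1\rrbracket}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbf R}
\newcommand{\mv}{\mathrm{mv}}

\begin{document}

\title{Interpreting classical reflection in constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of how much classical set theory can be recovered from large set axioms in constructive set theory. The known answers, for inaccessible and Mahlo sets, pass through ordinal analysis. We give a direct Boolean-valued interpretation which uses no ordinal notations and goes beyond the Mahlo level. For every $n\ge2$, Kripke--Platek set theory (KP) with $\Pi_n$-reflection is shown to prove the same $\Pi^0_2$ sentences as its intuitionistic counterpart, and to have the same provably well-founded primitive recursive relations. The same construction treats KPi and KPM. We also show that CZF with dependent choice and a 2-strong set, the constructive analogue of a weakly compact cardinal, proves every $\Pi^0_2$ theorem of KP with $\Pi_3$-reflection.
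\end{abstract}

\section{Introduction}

Aczel's type of iterative sets \cite{A78} places constructive Zermelo--Fraenkel set theory (CZF) inside Martin-L\"of type theory. Palmgren and Wilander \cite{PW} use it to obtain a category of setoids that can be studied by set-theoretic arguments. They verify the Regular Extension Axiom (REA) in this model and draw attention to its extensions. Such large set axioms are meant to support more of classical mathematics, and each is expected to be as strong as the classical theory of the corresponding recursively large ordinal \cite{R98}. The difficult half of this expectation is to reduce the classical theory to the constructive one. Double negation does not do it: there is no reason why an intuitionistically admissible set should become classically admissible when its membership relation is doubly negated. The reduction is known for inaccessible and Mahlo sets. In each case it consists of an ordinal analysis of the classical theory and a constructive well-ordering proof for the resulting notation system.

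In this paper we give one interpretation which covers these cases and continues through the whole hierarchy of first-order reflection. The idea is to let the Boolean algebra of truth values grow with the sets. A \emph{world} is a Boolean algebra together with a set of infinitary sentences, and it may be replaced by any other algebra that refutes the same sentences from that set (Section~\ref{sec:worlds}). Worlds give rise to a class forcing (Section~\ref{sec:universe}). When this forcing is relativized to a transitive set it becomes an algebra that can serve as the next world. Intuitionistic reflection is thereby turned into classical reflection, and we obtain a conservation theorem for $\Pi_n$-reflection for every $n$ (Theorem~\ref{main}). A refinement gives a lower bound for Rathjen's 2-strong sets (Theorem~\ref{strong}). Section~\ref{sec:appl} returns to Aczel's model.

The closest earlier work is Avigad's direct interpretation of KP in its intuitionistic version \cite{Av}. It builds on Buchholz's treatment of iterated inductive definitions \cite{BFPS} and on Coquand and Hofmann \cite{CH}. Our use of universal sentences as forcing conditions comes from these sources. The use of a pole goes back to Friedman \cite{F}, and that of sets of counterexamples to Diller and Nahm \cite{DN}. For the reductions by ordinal analysis see \cite{JP,J,GR} in the inaccessible case and \cite{R91,Se,DS} in the Mahlo case. Sato \cite{Sa} avoids ordinal analysis, with classical explicit mathematics as the target. Higher reflection has been analysed in \cite{R94,Ar}, with classical well-ordering proofs. As far as we know, our results for $\Pi_n$-reflection with $n\geq3$ and for 2-strong sets are new. For KPi and KPM it is the method that is new.

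\section{Reflection principles}

Let $\delta,\delta'$ range over bounded formulas. The class $H_2$ is generated from the formulas $\exists\vec y\,\delta$ by conjunction, universal quantification, and implication with a bounded antecedent. The class $H_{n+1}$ is generated by the same operations from $H_n$ and the implications $\eta\to\theta$ with $\eta\in H_n$ and $\theta\in H_2$. Classically an $H_n$ formula is logically equivalent to a $\Pi_n$ formula. \emph{Reflection} for $\varphi$ is the statement
\[
\forall\vec a\,\bigl(\varphi(\vec a)\to\exists I\,(I\text{ is transitive}\land\vec a\in I\land\varphi^I(\vec a))\bigr),
\]
where $\vec a$ includes the free variables of $\varphi$.

For $n\geq2$ let $\R_n$ be the intuitionistic theory with Extensionality, Pairing, Union, Infinity, Bounded Separation, $\in$-induction for all formulas, and reflection for $H_n$ formulas. The theory $\R_2$ proves Bounded Collection. So $\Sigma$-recursion is available and $\Sigma$ formulas have the form $\exists y\,\delta$ up to equivalence \cite{AR}. Let $F$ range over finite conjunctions of axioms of $\R_2$. Then
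\begin{itemize}
\item[] $\R_I$ is $\R_2$ with reflection for all $F$,
\item[] $\R_M$ is $\R_2$ with reflection for all $\varphi\land F$ with $\varphi\in H_2$.
\end{itemize}
Every transitive set satisfies $\in$-induction, and the other axioms of $\R_2$ are $H_3$. Hence $\R_n$ proves reflection for $\varphi\land F$ when $n\geq3$ and $\varphi\in H_n$.

The classical theory KP is taken with Infinity and full $\in$-induction. Fix a theorem $\sigma$ of KP whose transitive models are the admissible sets containing $\omega$ (cf.\ \cite{RA}). The \emph{partners} of our theories are as follows.
\begin{itemize}
\item[] For $\R_n$: KP with reflection for $\Pi_n$ formulas.
\item[] For $\R_I$: KPi, which is KP with reflection for $\sigma$.
\item[] For $\R_M$: KPM, which is KP with reflection for $\varphi\land\sigma$, $\varphi\in\Pi_2$.
\end{itemize}

\begin{rem}\label{easy}
The theory $\R_n$ is contained in its partner. For $\R_I$ and $\R_M$ this holds after passing to $L[S]$, for any $S\subseteq\omega$, since admissible levels of $L[S]$ above $\omega$ satisfy $\Pi_2$-reflection. So only the reduction of the classical theories is at issue.
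\end{rem}

\begin{exa}\label{czf}
Work in CZF with dependent choice (DC). A transitive set $K$ is \emph{regular} if, whenever $a\in K$ and $\forall x\in a\,\exists y\in K\,\varphi$, there is $b\in K$ with $\forall x\in a\,\exists y\in b\,\varphi$ and $\forall y\in b\,\exists x\in a\,\varphi$. It is \emph{inaccessible} if it is moreover a model of CZF.

An inaccessible set $K$ is a model of $\R_2$. Indeed, an $H_2$ formula amounts to finitely many statements $\forall\vec x\,(\delta\to\exists\vec y\,\delta')$. If these hold in $K$, regularity extends any $X\in K$ to a transitive $X'\in K$ containing witnesses for the tuples from $X$. Iterate this $\omega$ times by DC. The union belongs to $K$ by regularity, and it reflects the formula.

With relativized dependent choice (RDC) the same argument applies to the universe. Thus CZF$+$RDC contains $\R_2$. It contains $\R_I$ if every set lies in an inaccessible set, and $\R_M$ if $H_2$ formulas reflect to inaccessible sets.
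\end{exa}

\section{Frames}

We work in $\R_2$ until Section~\ref{sec:strong}. Let $Q$ be a preordered set with a downward closed subset $\bot$, the \emph{pole}. For downward closed $U\subseteq Q$ put
\[
U^\bot=\{p: (\forall q\le p)(q\in U\to q\in\bot)\}.
\]
Sets of this form are called \emph{stable}. They form a Boolean algebra, with least element $\bot$, complement $U^\bot$, and intersections as meets of set-indexed families. No excluded middle is needed for this. A \emph{frame} is such a $Q$ together with a sequence $G_0,G_1,\ldots$ of stable subsets.

We read every set $\psi$ as an infinitary propositional \emph{sentence}, the conjunction of its \emph{literals}. These are its elements of the form $\langle0,m\rangle$ with $m\in\omega$, and of the form $\langle1,\xi\rangle$. The value of $\psi$ in a frame is defined by recursion:
\[
|\psi|=Q\cap\bigcap_{\langle0,m\rangle\in\psi}G_m\cap\bigcap_{\langle1,\xi\rangle\in\psi}|\xi|^\bot .
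\]
Thus $\top=\emptyset$, conjunction is union, $\lnot\xi=\{\langle1,\xi\rangle\}$, and the variables are $g_m=\{\langle0,m\rangle\}$. Disjunction and implication are defined as usual. A sentence is \emph{null} in $Q$ if its value is $\bot$. We say that $\psi$ \emph{entails} $\chi$ if $|\psi|\subseteq|\chi|$ in every frame, and that $\chi$ is \emph{valid} if $\top$ entails it.

We also read every set $a$ as a \emph{name}, whose entries are the pairs $\langle\psi,x\rangle\in a$. A bounded formula $\delta$ with names as parameters is translated into a sentence $\s\delta$. The translation commutes with the connectives, and
\begin{align*}
\s{a\in b}&=\bigvee_{\langle\chi,y\rangle\in b}(\chi\land\s{a=y}),\\
\s{\forall x\in a\;\delta(x)}&=\bigwedge_{\langle\psi,x\rangle\in a}(\psi\to\s{\delta(x)}),\\
\s{a=b}&=\s{\forall x\in a\;x\in b}\land\s{\forall y\in b\;y\in a}.
\end{align*}
It is $\Sigma$-definable, uniformly in the code of $\delta$. Put $\check n=\{\langle\top,\check m\rangle:m<n\}$ and $\check\omega=\{\langle\top,\check n\rangle:n\in\omega\}$. Relations on $\omega$ get names in the same way.

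\begin{lem}\label{standard}
The translations of the following are valid.
\begin{enumerate}
\item[(a)] The laws of equality.
\item[(b)] The statements that $\{\langle\top,a\rangle,\langle\top,b\rangle\}$ is the pair of $a$ and $b$, that $\{\langle\psi\land\chi,y\rangle:\langle\psi,x\rangle\in a,\ \langle\chi,y\rangle\in x\}$ is the union of $a$, and that $\{\langle\psi\land\s{\delta(x)},x\rangle:\langle\psi,x\rangle\in a\}$ is $\{x\in a:\delta(x)\}$.
\item[(c)] The statement that $\check\omega$ is $\omega$, and the recursion equations for the names of the graphs of primitive recursive functions.
\end{enumerate}
\end{lem}
\begin{proof}
The usual proofs \cite[Chapter 1]{Be} of (a) and (b) use only $\in$-induction and computations in a Boolean algebra. For (c), equality of numbers is decidable, and by induction $\s{\check m=\check n}$ or its negation is valid according as $m=n$ or not.
\end{proof}

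A \emph{language} is a transitive class that includes $\omega$ and is closed under pairs and binary unions. It contains the variables and is closed under subsentences, negation and binary conjunction. By reflection every set lies in a language which is a set. The next lemma describes when a preorder built from sentences gives each sentence the expected value.

\begin{lem}\label{self}
Let $Q$ be a preordered class with a pole $\bot$, and let $L$ be a language. Suppose that $p+\psi\le p$ is defined for $p\in Q$ and $\psi\in L$, is monotone in $p$, and satisfies $p+\top=p$, $(p+\psi)+\chi=p+(\psi\land\chi)$, and
\begin{itemize}
\item[(S)] if $\psi$ and $\psi_i$ $(i\in J)$ are in $L$, $\psi$ entails $\bigvee_i\psi_i$, and $p+\psi_i\in\bot$ for all $i$, then $p+\psi\in\bot$.
\end{itemize}
Put $\|\psi\|=\{p:p+\lnot\psi\in\bot\}$. Then, for sentences in $L$,
\[
\|\lnot\xi\|=\|\xi\|^\bot,\qquad
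\|\psi\|=\bigcap_i\|\psi_i\|\ \text{ if $\psi$ is equivalent to }\bigwedge_i\psi_i .
\]
In particular $\|\psi\|$ is stable. If $Q$ is a set and $G_m=\|g_m\|$, then $|\psi|=\|\psi\|$ for $\psi\in L$.
\end{lem}
\begin{proof}
The second equation follows from (S), since $\lnot\psi$ is equivalent to $\bigvee_i\lnot\psi_i$. Also by (S), $p\in\|\lnot\xi\|$ if and only if $p+\xi\in\bot$. Suppose this holds and $q\le p$ is in $\|\xi\|$. Then $q+\xi$ and $q+\lnot\xi$ are in $\bot$, so $q\in\bot$. Conversely, $p+\xi\in\|\xi\|$ by (S) with $J$ empty, so $p\in\|\xi\|^\bot$ implies $p+\xi\in\bot$. This proves the first equation. It follows that $\|\psi\|=\|\lnot\psi\|^\bot$. The last claim is proved by $\in$-induction, writing $\psi$ as the conjunction of its literals.
\end{proof}

\section{From frames to a class of conditions}\label{sec:worlds}

\subsection{Worlds}

A \emph{world} $w$ consists of a language $P_w$ which is a set, a frame, and the function $\psi\mapsto|\psi|$ on $P_w$. A sentence is \emph{null in $w$} if it belongs to $P_w$ and is null in the frame of $w$. A frame is \emph{faithful} to $w$ if a sentence of $P_w$ is null in it exactly when it is null in $w$. We write $w\sqsubseteq v$, and call $v$ an \emph{extension} of $w$, if $P_w\subseteq P_v$ and the frame of $v$ is faithful to $w$. This relation is a preorder. Being a world and being an extension are both expressed by bounded formulas. A frame faithful to $w$ gives an extension of $w$ with as large a language as we wish.

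Two extensions of a world need not be related in any evident way. The following construction combines them by letting a generic filter choose among them.

\begin{lem}\label{limit}
Let $\W$ be a set of extensions of $w$, with $w\in\W$. There is a frame $Q(\W)$ faithful to $w$ with the following property. A sentence $\psi$ is null in $Q(\W)$ provided that every $v\in\W$ has an extension $v'\in\W$ in which some sentence entailed by $\psi$ is null.
\end{lem}
\begin{proof}
The elements are the pairs $(v,\gamma)$ with $v\in\W$ and $\gamma\in P_v$. Put $(v',\gamma')\le(v,\gamma)$ if $v\sqsubseteq v'$ and $\gamma\subseteq\gamma'$. The pole consists of the $(v,\gamma)$ with $\gamma$ null in $v$, and $G_m$ of those with $\gamma\land\lnot g_m$ null in $v$.

Lemma~\ref{self} applies to the elements below $(v,\top)$, with $L=P_v$ and $(v',\gamma)+\psi=(v',\gamma\land\psi)$. So the $G_m$ are stable, and for $\chi\in P_v$
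\[
(v,\gamma)\in|\chi|\iff\gamma\land\lnot\chi\text{ is null in }v.
\]
Consequently, if $\chi$ is null in $v$, every $(v,\gamma)\in|\chi|$ lies in the pole. Thus a sentence null in $w$ is null in $Q(\W)$. The converse holds for $\chi\in P_w$ because $(w,\chi)\in|\chi|$.

Finally let $\psi$ be as in the statement and $(v,\gamma)\in|\psi|$. Take $v'$ and a sentence $\chi$, null in $v'$, that is entailed by $\psi$. Then $(v',\gamma)\in|\chi|$. So $\gamma$ is null in $v'$, and therefore in $v$.
\end{proof}

\subsection{Promises}

A \emph{promise} is a formula $\forall\vec y\,\delta(\vec y,\vec a)$, given by the code of $\delta$ and the names $\vec a$. For a set $\Theta$ of promises and a set $u$, let $\Theta[u]$ be the conjunction of the instances $\s{\delta(\vec t,\vec a)}$ of the members of $\Theta$ with $\vec t\in u$.

A \emph{condition} is a triple $p=(w,\gamma,\Theta)$ consisting of a world, an arbitrary sentence and a set of promises. Put $(w',\gamma',\Theta')\le(w,\gamma,\Theta)$ if $w\sqsubseteq w'$, $\gamma\subseteq\gamma'$ and $\Theta\subseteq\Theta'$. We write
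\[
p+(\gamma',\Theta')=(w,\gamma\land\gamma',\Theta\cup\Theta'),\qquad p+\psi=p+(\psi,\emptyset).
\]
A pair $(v,u)$ \emph{refutes} $p$ if $w\sqsubseteq v$ and $\gamma\land\Theta[u]$ is null in $v$. To refute $p$ it suffices to make $\gamma\land\Theta[u]$ null in some frame faithful to $w$. The pole $\Z$ of the class of conditions is defined by
\[
(w,\gamma,\Theta)\in\Z\iff\text{for every $v\sqsupseteq w$, the condition $(v,\gamma,\Theta)$ has a refutation.}
\]
Refuting is a $\Sigma$ relation, so this is an $H_2$ formula.

\begin{lem}\label{amalg}
Let $p_{\vec x}=(w,\gamma_{\vec x},\Theta_{\vec x})$ be $\Sigma$-definable in $\vec x$, and suppose that $p_{\vec x}\in\Z$ whenever $\delta(\vec x)$. For every set $a$ there are a transitive set $I\ni a$ and a frame faithful to $w$ in which $\gamma_{\vec x}\land\Theta_{\vec x}[I]$ is null for all $\vec x\in I$ with $\delta(\vec x)$.
\end{lem}
\begin{proof}
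The hypothesis is the $H_2$ formula
\[
\forall\vec x\,\forall v\,\bigl(\delta(\vec x)\land w\sqsubseteq v\to\exists v',u\;\;(v',u)\text{ refutes }(v,\gamma_{\vec x},\Theta_{\vec x})\bigr).
\]
Reflect it to a set $I$ containing $a$, $w$ and the parameters, and put $\W=\{v\in I:w\sqsubseteq v\}$. A $\Sigma$ formula true in $I$ is true. If $u\in I$ then $u\subseteq I$, so $\Theta_{\vec x}[I]$ entails $\Theta_{\vec x}[u]$. Now apply Lemma~\ref{limit}.
\end{proof}

\begin{lem}\label{pole}
The class $\Z$ is downward closed and satisfies {\rm(S)} for all sentences. If $\psi\in P_w$, then $(w,\psi,\emptyset)\in\Z$ if and only if $\psi$ is null in $w$.
\end{lem}
\begin{proof}
Downward closure and the last claim follow from the definitions. For (S), let $p=(w,\gamma,\Theta)$ and $v\sqsupseteq w$. Apply Lemma~\ref{amalg} to the conditions $(v,\gamma\land\psi_i,\Theta)$ with $i\in J$, taking $a=J$. All the sentences $\gamma\land\psi_i\land\Theta[I]$ are null in one frame faithful to $v$. Hence so is $\gamma\land\psi\land\Theta[I]$.
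\end{proof}

Lemma~\ref{self} thus applies to the class of conditions. From now on $\|\psi\|$ refers to this class.

\begin{lem}\label{promise}
Let $q$ be a condition and $q'=q+(\gamma',\Theta')$.
\begin{enumerate}
\item[(a)] $q'\in\|\gamma'\land\Theta'[u]\|$ for all $u$.
\item[(b)] If $q\in\|\gamma'\land\Theta'[u]\|$ for all $u$ and $q'\in\Z$, then $q\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. For (b), let $q=(w,\gamma,\Theta)$ and $v\sqsupseteq w$. Since $q'\in\Z$, there are $v'\sqsupseteq v$ and $u$ such that
\[
\gamma\land\Theta[u]\land(\gamma'\land\Theta'[u])
\]
is null in $v'$. The other hypothesis, used for this $u$ at $v'$, gives $v''\sqsupseteq v'$ and $u'$ such that
\[
\gamma\land\Theta[u']\land\lnot(\gamma'\land\Theta'[u])
\]
is null in $v''$. The first sentence is still null in $v''$. So $\gamma\land\Theta[u\cup u']$ is null in the frame of $v''$, which is faithful to $v$.
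\end{proof}

\section{The Boolean universe}\label{sec:universe}

\subsection{Forcing}

Write classical formulas with $\lnot$, $\land$ and $\forall$, and let names serve as parameters. Define $p\Vdash\varphi$ by recursion on $\varphi$:
\begin{itemize}
\item[] $p\Vdash\varphi$ iff $p\in\|\s\varphi\|$, for atomic $\varphi$,
\item[] $p\Vdash\lnot\varphi$ iff every $q\le p$ with $q\Vdash\varphi$ is in $\Z$,
\item[] $p\Vdash\varphi\land\varphi'$ iff $p\Vdash\varphi$ and $p\Vdash\varphi'$,
\item[] $p\Vdash\forall x\,\varphi(x)$ iff $p\Vdash\varphi(t)$ for every name $t$.
\end{itemize}
A formula is \emph{forced} if every condition forces all its instances.

\begin{lem}\label{forcing}\hfill
\begin{enumerate}
\item[(a)] The forced formulas are closed under classical logic with equality.
\item[(b)] For bounded $\delta$, $p\Vdash\delta$ if and only if $p\in\|\s\delta\|$.
\item[(c)] $p\Vdash\lnot\forall\vec y\,\delta$ if and only if $p+(\top,\{\forall\vec y\,\delta\})\in\Z$.
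\item[(d)] If $\varphi$ is $\Pi_n$ with $n\geq2$, then $p\Vdash\varphi$ is equivalent to an $H_n$ formula.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions forcing a formula form a stable class, and the clauses are those of Boolean-valued semantics. With Lemma~\ref{standard}(a) this gives (a). It also shows that $p\Vdash\forall x\in a\;\varphi(x)$ if and only if, for each entry $\langle\psi,x\rangle$ of $a$, every $q\le p$ in $\|\psi\|$ forces $\varphi(x)$. Then (b) follows by induction on $\delta$, using Lemma~\ref{self}.

By (b), a condition forces $\forall\vec y\,\delta$ exactly when it lies in $\|\{\forall\vec y\,\delta\}[u]\|$ for all $u$. So the two directions of (c) are the two parts of Lemma~\ref{promise}.

For (d), a $\Pi_2$ formula has the form $\forall\vec x\,\lnot\forall\vec y\,\delta$, and (c) applies. A $\Pi_{n+1}$ formula has the form $\forall\vec x\,\lnot\theta$ with $\theta\in\Pi_n$. It is forced by $p$ if and only if $\forall\vec x\,\forall q\,(q\le p\to(q\Vdash\theta\to q\in\Z))$.
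\end{proof}

For a transitive set $I$ let $\hat I=\{\langle\top,t\rangle:t\in I\}$. It is valid that $\hat I$ is transitive and contains each $a\in I$. Apply Lemma~\ref{forcing}(c) to the promise that no transitive set reflects $\varphi(\vec a)$, and instantiate the promises in $I\cup\{\hat I\}$. We find that reflection for $\varphi$ is forced if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $(w,\gamma,\Theta)\Vdash\varphi(\vec a)$, there are a transitive set $I\ni\vec a$ and a frame faithful to $w$ in which $\gamma\land\Theta[I]\land\lnot\s{\varphi^{\hat I}(\vec a)}$ is null.
\end{itemize}
Extensions $v$ of $w$ need no separate mention here, since $(v,\gamma,\Theta)$ also forces $\varphi(\vec a)$.

\begin{prop}\label{kp}
Each axiom of {\rm KP}, and each instance of $\Pi_2$-reflection, is forced.
\end{prop}
\begin{proof}
Extensionality holds by the definition of $\s{a=b}$. Pairing, Union, Infinity and Bounded Separation follow from Lemma~\ref{standard}.

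For $\in$-induction, suppose that $p$ forces $\varphi$ to be progressive. If $p\Vdash\varphi(y)$ for all entries $\langle\psi,y\rangle$ of $x$, then $p\Vdash\forall y\in x\;\varphi(y)$, and so $p\Vdash\varphi(x)$. Hence $p\Vdash\forall x\,\varphi(x)$ by induction on names.

Bounded Collection follows from $\Pi_2$-reflection, for which we check $(*)$. Let $\varphi$ be $\forall\vec x\,\lnot\forall\vec y\,\delta(\vec x,\vec y,\vec a)$, and let $(w,\gamma,\Theta)\Vdash\varphi$. By Lemma~\ref{forcing}(c),
\[
(w,\gamma,\Theta\cup\{\forall\vec y\,\delta(\vec x,\vec y,\vec a)\})\in\Z
\]
for all $\vec x$. Lemma~\ref{amalg} gives $I\ni\vec a$ and a frame faithful to $w$ in which
\[
\gamma\land\Theta[I]\land\bigwedge_{\vec t\in I}\s{\delta(\vec x,\vec t,\vec a)}
\]
is null for all $\vec x\in I$. The disjunction of these sentences is equivalent to $\gamma\land\Theta[I]\land\lnot\s{\varphi^{\hat I}}$.
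\end{proof}

\subsection{Inner models}

The central observation is that forcing relativized to a set $I$ is ordinary truth in $\hat I$, computed in a frame that we are allowed to move to.

\begin{prop}\label{inner}
For each formula $\varphi$ there is a finite conjunction $F$ of axioms of $\R_2$ for which $\R_2$ proves the following. Let $I$ be a transitive model of $F$ containing $\vec a$ and $p=(w,\gamma,\Theta)$, and suppose $(p\Vdash\varphi(\vec a))^I$. Then $\gamma\land\Theta[I]\land\lnot\s{\varphi^{\hat I}(\vec a)}$ is null in a frame faithful to $w$.
\end{prop}
\begin{proof}
Choose $F$ strong enough to prove that the operations used so far are total, Lemmas~\ref{pole} and~\ref{promise}, the equations of Lemma~\ref{self} for $\|\cdot\|$, and the stability of the class of conditions forcing $\varphi$. The operations are $\Sigma$-definable, so $I$ computes them correctly.

Let $Q$ be the set of conditions in $I$ whose world extends $w$. Give it the pole $\Z^I\cap Q$ and the subsets $G_m=\|g_m\|^I\cap Q$. These are sets by Bounded Separation. Every condition in $I$ below an element of $Q$ is in $Q$. Hence, by the equations of Lemma~\ref{self} and $\in$-induction,
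\begin{equation}\label{agree}
|\psi|=\|\psi\|^I\cap Q\qquad(\psi\in I).
\end{equation}
A sentence $\psi\in P_w$ is therefore null in $Q$ if and only if $q+\psi\in\Z^I$ for all $q\in Q$. This is equivalent to $(w,\psi,\emptyset)\in\Z^I$. By Lemma~\ref{pole}, $Q$ is faithful to $w$.

For subformulas $\theta$ of $\varphi$ and $\vec b\in I$ we have
\begin{equation}\label{truth}
|\s{\theta^{\hat I}(\vec b)}|=\{q\in Q:(q\Vdash\theta(\vec b))^I\}.
\end{equation}
For atomic $\theta$ this is \eqref{agree}. The connectives have the same clauses on both sides. A universal quantifier gives, on both sides, the intersection over all $t\in I$.

Now let $q\in|\gamma\land\Theta[I]|$. By \eqref{agree}, $q\in\|\gamma\land\Theta[u]\|^I$ for every $u\in I$. We argue inside $I$. Suppose that $r\le q$ forces $\lnot\varphi(\vec a)$. Then $r+(\gamma,\Theta)$ lies below both $r$ and $p$. It forces $\varphi(\vec a)$ and its negation, so it is in $\Z$. By Lemma~\ref{promise}(b), $r\in\Z$. Thus $q$ forces $\lnot\lnot\varphi(\vec a)$, and hence $\varphi(\vec a)$. By \eqref{truth} we conclude that $|\gamma\land\Theta[I]|\subseteq|\s{\varphi^{\hat I}(\vec a)}|$.
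\end{proof}

\begin{thm}\label{interp}
Let $T$ be one of $\R_I$, $\R_M$ and $\R_n$ $(n\geq2)$. For each theorem of the partner of $T$, the theory $T$ proves that it is forced.
\end{thm}
\begin{proof}
By Proposition~\ref{kp} and Lemma~\ref{forcing}(a), it remains to verify $(*)$ for the formulas $\varphi\land\sigma$, where $\varphi$ is trivial for $\R_I$, is $\Pi_2$ for $\R_M$, and is $\Pi_n$ for $\R_n$ with $n\geq3$. Reflection for $\varphi\land\sigma$ implies reflection for $\varphi$, as $\sigma$ is forced.

Let $p\Vdash\varphi(\vec a)$, and let $\eta$ be the formula equivalent to this by Lemma~\ref{forcing}(d). Take $F$ as in Proposition~\ref{inner} for $\varphi\land\sigma$. Enlarge $F$ so that it proves this equivalence and proves that $\sigma$ is forced. In $T$ we may reflect $\eta\land F$ to a set $I$ containing $p$ and $\vec a$. Then $(p\Vdash\varphi(\vec a)\land\sigma)^I$, and Proposition~\ref{inner} gives $(*)$.
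\end{proof}

\subsection{Conservation}

Let $\prec$ be a primitive recursive relation on $\omega$. A set $S\subseteq\omega$ is \emph{progressive} if it contains $m$ whenever it contains all $k\prec m$. Write $\mathrm{TI}(\prec)$ for the statement that every progressive set is $\omega$.

\begin{thm}\label{main}
Let $T$ be one of $\R_I$, $\R_M$ and $\R_n$ $(n\geq2)$. Then $T$ and its classical partner prove $\mathrm{TI}(\prec)$ for the same primitive recursive relations $\prec$, and they prove the same $\Pi^0_2$ sentences.
\end{thm}
\begin{proof}
One direction is Remark~\ref{easy}. For the other, suppose that the partner proves $\mathrm{TI}(\prec)$. We argue in $T$.

Let $S$ be progressive. Write $k\le m$ if a finite $\prec$-descending chain leads from $m$ to $k$, and put $S'=\{m:(\forall k\le m)\,k\in S\}$. This set is progressive and downward closed. Consider the frame $(\omega,\le)$ with pole $S'$ and $G_m=\{k:k\le m\}^{\bot\bot}$.

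We claim that $g_m\land\bigwedge_{k\prec m}\lnot g_k$ is null in this frame. By stability it suffices to show that $l\in S'$ whenever $l\le m$ and $l\in G_k^\bot$ for all $k\prec m$. If the chain from $m$ to $l$ has positive length, then $l\in G_k$ for some $k\prec m$, so $l\in S'$. Otherwise $l=m$. Then every $k\prec m$ lies below $l$ and in $G_k$, and hence in $S'$. So $m\in S'$ by progressiveness.

Let $X=\{\langle g_m,\check m\rangle:m\in\omega\}$, and let $\tau$ be the translation of the statement that $X$ has a minimal element for the name of $\prec$. By the claim and Lemma~\ref{standard}(c), $\tau$ is null. Let $w$ be a world with this frame and with $\tau\in P_w$. By Lemma~\ref{pole}, $(w,\top,\emptyset)$ forces that $X$ has no minimal element. By Theorem~\ref{interp} it forces $X$ to be empty. So $(w,g_m,\emptyset)\in\Z$, and $g_m$ is null in $w$, for every $m$. Since $m\in G_m$, we get $m\in S'\subseteq S$.

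Finally, suppose that the partner proves $\forall m\,\exists k\,A(m,k)$ with $A$ primitive recursive. On codes of pairs put $(m,k+1)\prec(m,k)$ if $A(m,j)$ fails for all $j\le k$. The partner proves $\mathrm{TI}(\prec)$, and therefore so does $T$. Apply this to the progressive set $\{(m,k):\exists j\,A(m,j)\}$.
\end{proof}

\begin{rem}
Taking the union over $n$ gives the same result for full first-order reflection. Note also that Proposition~\ref{inner} places no restriction on $\varphi$. So if a theory $T$ forces a classical theory $T^c$, then reflection to models of finite parts of $T$ forces reflection to models of finite parts of $T^c$. This covers, for instance, the finite degrees of Mahloness.
\end{rem}

\section{2-strong sets}\label{sec:strong}

We now work in CZF$+$DC. Let $\mv(K)$ be the class of total relations from $K$ to $K$. Following Rathjen \cite{R98}, an inaccessible set $K$ is \emph{2-strong} if, for every set $S$ with
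\begin{equation}\label{two}
(\forall R\in\mv(K))(\forall e\in K)(\exists\xi,s\in K)\,(\xi\subseteq R\land\langle\xi,e,s\rangle\in S),
\end{equation}
there is an inaccessible $I\in K$ for which \eqref{two} holds with $I$ in place of $K$.

Theorem~\ref{main} does not apply directly. An $H_3$ formula draws a conclusion from a correct witnessing relation, whereas \eqref{two} asks for an answer for every $R$, correct or not. We shall bridge the gap by making the correctness of $R$ into a promise.

\subsection{Arbitrary sets of sentences as promises}

Let $K$ be inaccessible, and let $\mathcal L$ be a class of subsets of $K$ that contains $\emptyset$ and is closed under binary unions. The \emph{$(K,\mathcal L)$-model} is defined as before, with the following changes. Worlds, sentences, sets of promises and names are taken from $K$. A condition has a fourth component $\Lambda\in\mathcal L$, which grows along the order. A \emph{refutation} of $(w,\gamma,\Theta)$ is now a triple $(v,u,\lambda)\in K$ such that $w\sqsubseteq v$ and
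\[
\gamma\land\Theta[u]\land\textstyle\bigwedge\lambda
\]
is null in $v$. The condition $(w,\gamma,\Theta,\Lambda)$ is in the pole if, for every $v\sqsupseteq w$ in $K$, the triple $(v,\gamma,\Theta)$ has a refutation with $\lambda\subseteq\Lambda$.

\begin{lem}\label{variant}
Lemmas~\ref{amalg}--\ref{promise}, Lemma~\ref{forcing}{\rm(a)--(c)}, the criterion $(*)$ and Proposition~\ref{kp} hold for the $(K,\mathcal L)$-model. In them each $\Theta[u]$ or $\Theta[I]$ is accompanied by a conjunct $\bigwedge\lambda$, where $\lambda\in K$ is a subset of the corresponding $\Lambda$. If $\mathcal L$ is a set, Proposition~\ref{inner} holds for this model, with $K$ in place of $I$ and with the additional conjunct $\bigwedge\Lambda$.
\end{lem}
\begin{proof}
By Example~\ref{czf}, $K$ is a model of $\R_2$. Only two steps need a new argument.

In Lemma~\ref{amalg} all the conditions $p_{\vec x}$ have the same $\Lambda$. Build $I\in K$ in $\omega$ steps as in Example~\ref{czf}. At each step regularity lets us collect a set consisting only of refutations with $\lambda\subseteq\Lambda$. The union $\lambda^*$ of all these sets $\lambda$ belongs to $K$ and is included in $\Lambda$. The proof continues with the conjunct $\bigwedge\lambda^*$.

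In Lemma~\ref{promise}(b), a set $\lambda\subseteq\Lambda\cup\Lambda'$ in $K$ must be written as the union of a subset of $\Lambda$ and a subset of $\Lambda'$, both in $K$. This is done by regularity, tagging each element of $\lambda$ with a side to which it belongs.

The remaining proofs only form binary unions of the sets $\lambda$, as they do of the sets $u$.
\end{proof}

\subsection{Forcing $\Pi_3$-reflection}

For a proposition $A$ whose truth value $\{0:A\}$ belongs to $K$, let $\ulcorner A\urcorner=\bigvee_{i\in\{0:A\}}\top$. This sentence is valid if $A$ holds. The sentence $\psi\land\ulcorner A\urcorner$ is null in a frame if and only if $A$ implies that $\psi$ is null there.

\begin{thm}\label{strong}
The theory {\rm CZF$+$DC$+$}``there is a 2-strong set'' proves every $\Pi^0_2$ theorem of {\rm KP} with $\Pi_3$-reflection. If the latter theory proves $\mathrm{TI}(\prec)$, then the former proves that every progressive subset of $\omega$ belonging to a 2-strong set is $\omega$.
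\end{thm}
\begin{proof}
Let $K$ be 2-strong, and let $\mathcal L$ be the class of all subsets of $K$. We show that $\Pi_3$-reflection is forced in the $(K,\mathcal L)$-model. The proof of Theorem~\ref{main} then applies, since for a progressive set in $K$ the initial world can be taken in $K$.

We suppress the parameters $\vec a$ and write blocks of quantifiers as single ones. Let $\varphi$ be $\forall x\,\lnot\theta(x)$, where $\theta(x)$ is $\forall y\,\lnot\forall z\,\delta(x,y,z)$. Suppose that $p=(w,\gamma,\Theta,\Lambda)$ forces $\varphi$. We verify $(*)$.

\emph{The set $S$.} A \emph{task} is a tuple $e=(x,v,\gamma',\Theta')$ with $(v,\gamma',\Theta')\le(w,\gamma,\Theta)$. Relative to $e$, call $r$ a \emph{correct answer} to $c$ if, whenever $c=\langle y,v_1\rangle$ and $v\sqsubseteq v_1$, some member of $r$ refutes
\begin{equation}\label{query}
(v_1,\gamma',\Theta'\cup\{\forall z\,\delta(x,y,z)\}).
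\end{equation}
This property is bounded in the $\Sigma$-definable operations, so its truth value is in $K$. Let $\lambda(r)$ be the union of the third components of the triples in $r$. A set $\xi$ of pairs $\langle c,r\rangle$ is \emph{correct} if each $r$ is a correct answer to its $c$. Let $\lambda(\xi)$ be the union of the corresponding sets $\lambda(r)$.

Put $d=\langle w,\gamma,\Theta,\vec a\rangle$. Let $S$ consist of the triples $\langle\xi,e,s\rangle\in K$ such that $s=\langle d,\lambda_0,r_0\rangle$, where $\lambda_0\subseteq\Lambda$ and the following holds:
\begin{itemize}
\item[] if $e=(x,v,\gamma',\Theta')$ is a task and $\xi$ is correct, then $r_0$ contains a refutation $(v',u,\lambda)$ of $(v,\gamma',\Theta')$ with $\lambda\subseteq\lambda_0\cup\lambda(\xi)$.
\end{itemize}

\emph{Verification of \eqref{two}.} Let $R\in\mv(K)$, and assume first that $e=(x,v,\gamma',\Theta')$ is a task. Form $\Lambda_R$ by adding to $\Lambda$, for each $\langle c,r\rangle\in R$, the elements of $\lambda(r)$ and the sentence
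\[
\kappa_{c,r}=\ulcorner r\text{ is a correct answer to }c\urcorner .
\]
We claim that $q=(v,\gamma',\Theta',\Lambda_R)$ forces $\theta(x)$. By Lemma~\ref{forcing}(c), we must refute \eqref{query} with $\lambda\subseteq\Lambda_R$, for any $y$ and $v_1\sqsupseteq v$ in $K$. Put $c=\langle y,v_1\rangle$ and take $r$ with $\langle c,r\rangle\in R$. Let $\W$ consist of $v_1$ and the worlds of those members of $r$ that refute \eqref{query}. Let $u$ be the union of the second components of the triples in $r$. If $r$ is a correct answer, Lemma~\ref{limit} shows that
\[
\gamma'\land(\Theta'\cup\{\forall z\,\delta(x,y,z)\})[u]\land\textstyle\bigwedge\lambda(r)
\]
is null in $Q(\W)$. So the conjunction of this sentence with $\kappa_{c,r}$ is null outright. The frame $Q(\W)$ is in $K$ and is faithful to $v_1$, which proves the claim.

Since $q\le p$, the condition $q$ also forces $\lnot\theta(x)$, and so lies in the pole. Thus $(v,\gamma',\Theta')$ has a refutation $(v',u,\lambda)$ with $\lambda\subseteq\Lambda_R$. By regularity there are $\lambda_0\subseteq\Lambda$ and $\xi\subseteq R$ in $K$ such that every element of $\lambda$ is in $\lambda_0\cup\lambda(\xi)$ or is $\kappa_{c,r}$ for some $\langle c,r\rangle\in\xi$. If $\xi$ is correct, these sentences $\kappa_{c,r}$ are valid. Then $(v',u,\lambda_0\cup\lambda(\xi))$ is a refutation, once the language of $v'$ has been suitably enlarged. Let $r_0$ be the singleton of this triple. We have $\langle\xi,e,\langle d,\lambda_0,r_0\rangle\rangle\in S$.

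For arbitrary $e\in K$, apply regularity to the set $\{0:e\text{ is a task}\}$, and take the unions of the sets $\xi$, $\lambda_0$ and $r_0$ collected. This proves \eqref{two}.

\emph{The inner model.} Let $I\in K$ be an inaccessible set satisfying \eqref{two}. Every admissible value of $s$ has $d$ as a component, so $d\in I$. As $K$ is a model of CZF it satisfies Fullness. Hence there is $C\subseteq\mv(I)$ in $K$ such that every $R\in\mv(I)\cap K$ includes a member of $C$. By regularity, collect in $K$ witnesses $\xi,s\in I$ for all $(R,e)\in C\times I$. Let $\Lambda_0$ be the union of their components $\lambda_0$. Then $\Lambda_0\in K$ and $\Lambda_0\subseteq\Lambda\cap I$.

We show that $p_0=(w,\gamma,\Theta,\Lambda_0)$ forces $\varphi$ in the $(I,\{\emptyset,\Lambda_0\})$-model. Let $q=(v,\gamma',\Theta',\Lambda_0)\le p_0$ force $\theta(x)$ there, and put $e=(x,v,\gamma',\Theta')$. By Lemma~\ref{forcing}(c) and the regularity of $I$, every $c\in I$ has a correct answer $r\in I$ with $\lambda(r)\subseteq\Lambda_0$. The set $R$ of all such pairs $\langle c,r\rangle$ is in $\mv(I)\cap K$. So there is $\langle\xi,e,\langle d,\lambda_0,r_0\rangle\rangle\in S\cap I$ with $\xi\subseteq R$ and $\lambda_0\subseteq\Lambda_0$. Here $\xi$ is correct and $\lambda(\xi)\subseteq\Lambda_0$. Hence $(v,\gamma',\Theta')$ has a refutation in $I$ with $\lambda\subseteq\Lambda_0$. The same argument applies to every extension of $v$ in $I$. So $q$ is in the pole, as required.

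By Lemma~\ref{variant}, the sentence
\[
\gamma\land\Theta[I]\land\textstyle\bigwedge\Lambda_0\land\lnot\s{\varphi^{\hat I}}
\]
is null in a frame faithful to $w$. This frame is defined from $I$ and $\Lambda_0$ by Bounded Separation, so it belongs to $K$. As $\Lambda_0\in K$ and $\Lambda_0\subseteq\Lambda$, we have established $(*)$.
\end{proof}

\section{Aczel's model and applications}\label{sec:appl}

Aczel's model validates RDC \cite{A82}. When the type theory can form new universes, the model contains inaccessible sets above every set \cite{RGP}. For the interpretation of Mahlo sets see \cite{R03}. By Example~\ref{czf}, these are the assumptions needed for $\R_I$ and $\R_M$.

Theorems~\ref{interp} and~\ref{main} therefore extend the combination of set theory and type theory proposed in \cite{PW} to classical reasoning. Suppose that a $\Pi^0_2$ sentence, or the well-foundedness of a primitive recursive relation, has a classical proof in KPi or KPM. This includes proofs in $\Delta^1_2$-comprehension with bar induction. The proof can be translated, one inference at a time, into a proof about the model. No cut elimination and no notation system is involved.

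Three matters are left open. First, our inner models must satisfy Bounded Separation, so the direct interpretation of KPi uses inaccessible sets and does not cover REA alone. Second, Theorem~\ref{strong} is only a lower bound. Third, we have not constructed type-theoretic universes for which Aczel's model validates $\R_n$ with $n\geq3$, or contains a 2-strong set. For any such universe, the theorems above supply the lower bound on its strength.

\end{document}
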